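# Optimal Non-clairvoyant Scheduling for Flow Time and Energy on Every Multiprocessor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-clairvoyant scheduling of jobs that pass through hidden phases, on a platform with arbitrary resources, power functions and allocation constraints. For total flow time plus energy, we determine the optimal tradeoff between speed augmentation and competitive ratio on every such platform. Let $\sigma(C)$ be the extra speed that a phase-blind allocation needs, in steady state, to keep up with an informed allocation when it may spend $C$ times as much. Speed $(1+\epsilon)\sigma(C)$ suffices for a deterministic $O_\epsilon(C)$-competitive algorithm, and below speed $\sigma(C)/(1+\epsilon)$ every randomized algorithm has ratio $\Omega_\epsilon(C)$. This gives tight bounds for parallel jobs on $P$ heterogeneous processors. On related processors, the optimal ratio at any constant speed $s\ge2$ is $P^{\Theta(1/s)}$, although scalable algorithms exist if the jobs are sequential or the processors identical. On heterogeneous speed-scalable processors with power exponent $\alpha$, the optimal ratio without augmentation is $\Theta((\ln P/\ln\ln P)^\alpha)$. Finally, for makespan plus energy on identical speed-scalable processors, we show that the optimal non-clairvoyant ratio is $\Theta(\ln P)$, which settles an open problem of Sun, He, Hsu and Fan.

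**Keywords:** Multiprocessors, Online scheduling, Speed scaling, Non-clairvoyance, Competitive analysis, Total flow time, Makespan

## 1 Introduction

The need to save energy has made multiprocessors diverse. Their cores may differ in speed and efficiency, share a clock, or operate under a common power cap. The jobs that run on them also vary, since the parallelism of a program changes during its execution. A *non-clairvoyant* scheduler must choose processors and speeds for each job without seeing these changes or knowing the remaining work.

In this paper, we ask how well such a scheduler can perform on a given machine. Our main objective is total flow time plus energy, introduced by Albers and Fujiwara [1]. We allow speed augmentation [12]: an $s$-speed algorithm works $s$ times faster than the optimal schedule on the same resources and power. It is *scalable* if speed $1+\epsilon$ gives a constant competitive ratio for every $\epsilon>0$.

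For parallel jobs, this question has been studied one machine model at a time. On identical fixed-speed processors, Edmonds [4] analyzed equi-partitioning, and Edmonds and Pruhs [5] gave the scalable algorithm LAPS. On $P$ identical processors that draw power $v^\alpha$ at speed $v$, Chan, Edmonds and Pruhs [3] and Sun, He, Hsu and Fan [16] obtained $O(\ln P)$-competitive algorithms and $\Omega(\ln^{1/\alpha}P)$ lower bounds, in two different execution models.

For sequential jobs, scalable algorithms are known even on heterogeneous processors with arbitrary power functions [6, 10]. Polytope scheduling [9, 11] treats more general resources, but it assumes that the requirements of a job are fixed and known at release. Bags of tasks on related processors [7] and unknown processing speeds [13] have been studied for total completion time. These results do not determine the flow time achievable with hidden phases on a heterogeneous machine.

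Our main result reduces this question to a comparison of two steady-state throughputs. The comparison defines a function $\sigma(C)$, which involves no arrivals, job sizes or online decisions.

- On every platform and for every $C\ge1$, a deterministic algorithm B-LAPS (Budgeted LAPS) is $O_\epsilon(C)$-competitive at speed $(1+\epsilon)\sigma(C)$. Below speed $\sigma(C)/(1+\epsilon)$, every randomized non-clairvoyant algorithm has ratio at least $\epsilon C/5$ (Theorems 1 and 2). The constants do not depend on the platform.

Estimating $\sigma$ then gives the following bounds for jobs with time-varying parallelism.

- On every multiprocessor, speed $s\ge2$ gives ratio $O(P^{4/s})$. Related processors with fixed speeds can force ratio $\Omega(P^{1/(9s)}/s)$ (Theorems 3 and 4). Thus the scalability results of [5] and [6] cannot be combined, even at a large constant speed.
- On heterogeneous speed-scalable processors, the optimal ratio without augmentation is $\Theta((\ln P/\ln\ln P)^\alpha)$ (Theorem 5).

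Sun et al. [16] also introduced makespan plus energy. They proved a tight $\Theta(\ln^{1-1/\alpha}P)$ bound for algorithms that see the instantaneous parallelism. They left the non-clairvoyant case open and conjectured a lower bound exceeding $\ln^{1/\alpha}P$.

- We confirm their conjecture. The optimal non-clairvoyant ratio for makespan plus energy is $\Theta(\ln P)$, with or without randomization (Theorems 6 and 7).

Table 1 collects these bounds. Throughout, $\alpha>1$ is a constant and $\beta=1-1/\alpha$.

**Table 1.** Optimal non-clairvoyant bounds for parallel jobs, in the worst case over each class of machines.

| Machines | Objective | Speed | Ratio |
|---|---|---|---|
| Related, or arbitrary | Flow time plus energy | constant $s\ge2$ | $P^{\Theta(1/s)}$ |
| Arbitrary | Flow time plus energy | $\Theta(\ln P)$ | $O(1)$ |
| Heterogeneous speed-scalable | Flow time plus energy | $1$ | $\Theta((\ln P/\ln\ln P)^\alpha)$ |
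| Identical speed-scalable | Makespan plus energy | $1$ | $\Theta(\ln P)$ |

Section 2 sets up the model. Section 3 proves the characterization and its consequences, Section 4 treats makespan plus energy, and Section 5 discusses what remains open.

## 2 Models and Objective Functions

**Platforms.** There is a finite set $\Phi$ of *phase types*. A *bundle* $b$ is a collection of resources that can be given to one job. It draws power $q(b)\ge0$ and executes a phase of type $\phi$ at rate $r_\phi(b)\ge0$. A *configuration* is a finite multiset of bundles that can be used simultaneously. A *platform* is any family of configurations that is closed under removing bundles. To exclude degenerate cases, we assume
$$0<\sup_b\frac{r_\phi(b)}{1+q(b)}<\infty\qquad\text{for every }\phi\in\Phi,$$
where $b$ ranges over the bundles that occur in configurations.

**Jobs and schedules.** A job has a release time and a finite sequence of phases, each with a type and an amount of work. It is *active* between its release and its completion. A schedule assigns the bundles of a configuration to distinct active jobs.

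Preemption is free and time-sharing is allowed. That is, a schedule may use a distribution over assignments, in which case rates and power are expectations. All distributions over configurations have finite support, and a schedule changes its distribution finitely often in any bounded interval.

A non-clairvoyant algorithm knows the platform but observes only releases and completions. After each such event it chooses a schedule for the future, which it follows until the next event. At speed $s$, its rates are multiplied by $s$ and its power is unchanged.

**Multiprocessors.** Our main example has $P$ processors. Processor $i$ draws power $Q_i(v)$ at speed $v$, and none when it is off. The set of allowed speed vectors is arbitrary, provided that processors can always be switched off. A configuration partitions the running processors into bundles.

The type of a phase is its *parallelism* $h\in\{1,\dots,P\}$. As in [16], $r_h(b)$ is the sum of the $h$ largest speeds in $b$, or of all of them if there are fewer. This model includes discrete speeds, static power, shared clocks and power caps. *Related processors* have fixed speeds and $Q_i=0$.

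**Objectives.** Let $n_t$ be the number of active jobs and $u_t$ the power at time $t$. The total flow time is $F=\int n_t\,dt$, the energy is $E=\int u_t\,dt$, and the makespan $M$ is the last completion time. We minimize $G=F+E$ or $G'=M+E$. An algorithm is $c$-competitive if, on every job set, its expected cost is at most $c$ times the optimal offline cost at speed 1.

## 3 Total Flow Time Plus Energy

We first define $\sigma$. We then present the algorithm and the matching lower bound, and finally apply both to multiprocessors.

### 3.1 Preliminaries

#### 3.1.1 Informed and Blind Throughput

The *cost* of a configuration $c$ is
$$\kappa(c)=\sum_{b\in c}(1+q(b)).$$
In any schedule, the expected cost of the configuration used at time $t$ is at most $n_t+u_t$.

A *typed* configuration attaches a type $\phi_b$ to each of its bundles. Define two vectors in $\mathbb R^\Phi$ by
$$o_\phi(c)=\sum_{b\in c:\ \phi_b=\phi}r_\phi(b),\qquad r_\phi(c)=\sum_{b\in c}r_\phi(b).$$
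The first is the work done per unit time when every bundle meets its intended type. The second is the total rate offered to each type. For a budget $m>0$, let
$$\mathcal I(m)=\{\mathbb E\,o(c):\mathbb E\,\kappa(c)\le m\},\qquad 
\mathcal B(m)=\{\mathbb E\,r(c):\mathbb E\,\kappa(c)\le m\},$$
where $c$ is a random typed or untyped configuration, respectively. Both sets are bounded and convex.

A blind allocation with rate vector $R$ needs time $\sum_\phi\theta_\phi/R_\phi$ to process a work vector $\theta$. We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. For $C>0$, define
$$\boxed{\ \sigma(C)=\sup_{m\ge1}\ \sup_{\theta\in\mathcal I(m)}\ \inf_{R\in\mathcal B(Cm)}\ \sum_{\phi\in\Phi}\frac{\theta_\phi}{R_\phi}.\ }$$
This function is positive and non-increasing. It is finite because $r(c)\ge o(c)$. Each $\mathcal B(m)$ contains a strictly positive vector, so the infimum may be restricted to such vectors.

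For example, if there is only one phase type then $\sigma(1)\le1$, and Theorem 1 below gives a scalable algorithm.

#### 3.1.2 Two Basic Lemmas

The first lemma shows that, for each budget, one blind allocation works against all informed ones.

**Lemma 1.** *Let $\sigma'>\sigma(C)$. For every $k>0$ there is a strictly positive $R^k\in\mathcal B(k)$ such that every typed configuration $c$ satisfies*
$$\sum_{b\in c}\frac{r_{\phi_b}(b)}{R^k_{\phi_b}}\le\sigma'\Big(1+\frac{C\kappa(c)}k\Big).\tag{1}$$

*Proof.* Put $m=k/C$, and first suppose $m\ge1$. Let $\Pi$ consist of all vectors that dominate $(1/R_\phi)_\phi$ for some strictly positive $R\in\mathcal B(k)$. This set is convex. By definition, $\inf_{\pi\in\Pi}\langle\pi,\theta\rangle\le\sigma(C)$ for all $\theta\in\mathcal I(m)$. The same holds for $\theta$ in the closure of $\mathcal I(m)$, because for every $\eta>0$ some member of $\mathcal I(m)$ dominates $(1-\eta)\theta$.

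For a bilinear function on two convex sets, one of them compact, infimum and supremum can be exchanged [15]. Hence some strictly positive $R^k\in\mathcal B(k)$ satisfies $\sum_\phi\theta_\phi/R^k_\phi\le\sigma'$ for all $\theta\in\mathcal I(m)$.

Now use a nonempty $c$ with probability $\min\{1,m/\kappa(c)\}$, and the empty configuration otherwise. This shows that the left side of (1) is at most $\sigma'\max\{1,\kappa(c)/m\}$.

If $m<1$, take $R^k=mR^C\in\mathcal B(k)$. Since $\kappa(c)\ge1$, the bound just proved for $R^C$ gives $\sigma'\kappa(c)/m$. ∎

The second lemma spreads a distribution evenly over a fixed number of slots, each of which holds at most one bundle at a time.

**Lemma 2.** *Suppose $\mathbb E\,\kappa(c)\le m$, and let $N$ be a positive integer. There is a finite timetable on $N$ slots, of length at most $1+m/N$ and energy at most $m$, in which every slot holds each bundle of each configuration $c$ for time $\Pr[c]/N$.*

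*Proof.* Split each $c$ into $\lceil|c|/N\rceil$ parts of at most $N$ bundles. Each part is a configuration. Place it on the slots and run each of its $N$ cyclic shifts for time $\Pr[c]/N$. The total length is $\mathbb E\lceil|c|/N\rceil\le1+m/N$, and the energy equals the expected power of $c$. ∎

### 3.2 Non-clairvoyant Algorithm: B-LAPS

Fix $C\ge1$ and $0<\epsilon\le1$, and set
$$\delta=\epsilon/10,\qquad \sigma'=(1+\delta)\sigma(C),\qquad \gamma=\frac{\delta^2}{2\ln(1/\delta)}.$$

Like LAPS [5], our algorithm serves the most recently released jobs. Its budget is proportional to the number of active jobs.

The allocations of Lemma 1 may be unrelated for different budgets, so a job could slow down when other jobs leave. We limit this effect by averaging over budgets. Let $[u]$ be the largest number $2^i\le u$ with $i\in\mathbb Z$. For $a>0$, define
$$\bar R^a=a\int_a^{a/\delta^2}R^{[u]}\,\frac{du}{u^2}.\tag{2}$$
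This is a finite mixture of total weight $1-\delta^2$, and we give the remaining weight to the empty configuration. Its expected cost is at most $2a\ln(1/\delta)$. In particular, $\bar R^{\gamma n}\in\mathcal B(\delta^2n)$.

**Algorithm 1: B-LAPS**

*Input:* the $n\ge1$ active jobs, in order of release, with ties broken in a fixed way.

1. Select the last $K=\lceil\delta n\rceil$ jobs.
2. Apply Lemma 2 with $K$ slots to the distribution defining $\bar R^{\gamma n}$, and pad the timetable with idle time to length $1+\delta$.
3. Put one selected job in each slot, and time-share the steps of the timetable in proportion to their lengths.

At speed $s$, each selected job receives the rate vector $s\bar R^{\gamma n}/((1+\delta)K)$. The power is at most $\delta^2n$. Hence all jobs finish and $G\le2F$.

The averaging lets us use (1) with a different budget for every bundle.

**Lemma 3.** *Let $c$ be a typed configuration, and let $0<a_b\le A$ for each $b\in c$. Then*
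$$\sum_{b\in c}\frac{a_b\,r_{\phi_b}(b)}{\bar R^{a_b}_{\phi_b}}\le\frac{\sigma'}{1-\delta}\Big(\frac A{1-\delta}+2C\kappa(c)\Big).$$

*Proof.* Fix an integer $g\ge0$, put $a=\delta^gA$, and let $c_g$ consist of the bundles with $\delta a<a_b\le a$. For these bundles, $[a_b,a_b/\delta^2]$ contains $[a,a/\delta]$. Equation (2) and the Cauchy–Schwarz inequality give
$$\frac{a_b}{\bar R^{a_b}_\phi}\le\Big(\int_a^{a/\delta}R^{[u]}_\phi\frac{du}{u^2}\Big)^{-1}\le\frac{a^2}{(1-\delta)^2}\int_a^{a/\delta}\frac{du}{u^2R^{[u]}_\phi}.$$
Apply (1) to $c_g$ under the integral, using $[u]\ge a/2$ and $\int_a^{a/\delta}u^{-2}du=(1-\delta)/a$. The contribution of $c_g$ is at most
$$\frac{\sigma'}{1-\delta}\big(\delta^gA+2C\kappa(c_g)\big).$$
Summing over $g$ proves the lemma. ∎

The analysis uses the fact, exploited in [5], that the rank of a job in release order never increases. We phrase it in terms of prices for work, in the spirit of dual fitting [2, 10] and the monotone prices of [11].

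**Theorem 1.** *On every platform, for $C\ge1$ and $0<\epsilon\le1$, B-LAPS with speed $s\ge(1+\epsilon)\sigma(C)$ is $O(C\epsilon^{-3}\ln(2/\epsilon))$-competitive for total flow time plus energy.*

*Proof.* Since $(1+\delta)^2/(1-\delta)^4\le1+10\delta$ for $0\le\delta\le1/10$, we have
$$\frac{1+\delta}s\le\frac{(1-\delta)^4}{\sigma'}.\tag{3}$$
Fix any offline schedule, and mark its quantities with a star.

Give every point in the work of a job a price. If the point has type $\phi$, and B-LAPS executes it while $n$ jobs are active, its price per unit of work is
$$\frac{(1+\delta)n}{s\bar R^{\gamma n}_\phi}.$$
Each selected job then accumulates price at rate $n/K$. So the total price of all work is exactly $F$.

Consider a point executed at time $t$ by the offline schedule and at time $t'$ by B-LAPS. Call it *early* if $t\le t'$, and *late* otherwise.

*Late work.* When B-LAPS executes late work, the job is still active in the offline schedule. It accumulates price at rate $n/K\le1/\delta$. Hence late work has total price at most $F^*/\delta$.

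*Early work.* At time $t'$ the job is selected. So at least $n_{t'}-\lceil\delta n_{t'}\rceil+1>(1-\delta)n_{t'}$ active jobs, including itself, come no later in release order. All of them have been released by time $t$, and so are active under B-LAPS at time $t$. Therefore
$$n_{t'}\le\frac{n_t}{1-\delta}.$$

Now fix $t$ and a configuration used by the offline schedule at that time. Keep only the bundles executing early work, and give each the type of that work. Apply Lemma 3 with $A=\gamma n_t/(1-\delta)$ and $a_b=\gamma n_{t'}$, where $t'$ is the time at which B-LAPS executes the point being processed on $b$.

Taking the expectation over configurations and using (3), the offline schedule executes early work whose price per unit time is at most
$$\frac{(1-\delta)^3}{\gamma}\Big(\frac{\gamma n_t}{(1-\delta)^2}+2C(n_t^*+u_t^*)\Big)\le(1-\delta)n_t+\frac{2C}\gamma(n_t^*+u_t^*).$$

Integrating and adding the late work gives
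$$F\le\frac{F^*}\delta+(1-\delta)F+\frac{2C}\gamma G^*.$$
Thus $G\le2F\le\frac2\delta\big(\frac1\delta+\frac{2C}\gamma\big)G^*$, which is the stated bound. ∎

### 3.3 Lower Bound for Any Non-clairvoyant Algorithm

Our hard jobs repeat a pattern of phases very quickly. For a nonzero work vector $w$, put
$$g_w(\rho)=\Big(\sum_\phi\frac{w_\phi}{\rho_\phi}\Big)^{-1}.$$
This is the rate at which a pattern with total work $w$ is repeated under the constant rate vector $\rho$. As a multiple of a weighted harmonic mean, $g_w$ is concave and homogeneous in $\rho$, and hence superadditive.

An algorithm might try to infer the phases from exact completion times. A short random final phase prevents this.

Fix finitely many jobs and their release times, a type $\phi_0$, and a number $\eta>0$. Job $j$ has a *pattern*, which is a finite list of phases with work vector $w_j\ne0$. It also has a bounded random *size* $z_j>0$ with a density, and a *tail*, which is a phase of type $\phi_0$ with work uniform on $(0,\eta)$. All sizes and tails are independent. We define two kinds of random instance.

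- In $\mathcal J_D$, for a positive integer $D$, the pattern is shrunk by a factor $D$, repeated, and cut off at total work $z_j\|w_j\|_1$. This *body* is followed by the tail.
- In the *fluid instance* $\mathcal J_\infty$, the body has progress $y_j$, which grows at rate $g_{w_j}(\rho_j)$ while the job receives the rate vector $\rho_j$. The tail starts when $y_j$ reaches $z_j$.

**Lemma 4.** *For either objective and every randomized non-clairvoyant algorithm, the lower limit of its expected cost on $\mathcal J_D$, as $D\to\infty$, is at least its expected cost on $\mathcal J_\infty$.*

*Proof.* Fix the algorithm's coins and a horizon $T$. A *history* $\omega$ specifies the set $S$ of jobs completed by time $T$ and their completion times $c_j$. It determines the schedule on $[0,T]$ and the cost incurred there, in the same way for every $D\le\infty$. This schedule has finitely many constant pieces.

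Given $\omega$ and the sizes $z$, let $Y_j^D(t)$ be the work of type $\phi_0$ that this schedule offers to job $j$ between the end of its body and time $t$. Job $j$ completes when $Y_j^D$ reaches the work of its tail. Conditioning on successive events, the density of $\omega$ with respect to Lebesgue measure on $(c_j)_{j\in S}$ is
$$f_D(\omega\mid z)=\prod_{j\in S}\frac{\dot Y_j^D(c_j^-)}{\eta}\mathbf 1\big[0<Y_j^D(c_j)<\eta\big]\ \prod_{j\notin S}\Big(1-\frac{Y_j^D(T)}\eta\Big)_+.$$

Fix $\omega$, and for the moment let the bodies continue indefinitely. Measure progress in $\mathcal J_D$ as work divided by $\|w_j\|_1$. Every stretch of progress $1/D$ contains exactly the work vector $w_j/D$. So on each constant piece, real and fluid progress differ by at most $1/D$. Real progress therefore converges uniformly to fluid progress.

Exclude the finitely many values of $z_j$ that $y_j$ takes at the endpoints of pieces. For any other value, either $y_j$ crosses $z_j$ with positive slope, or it stays bounded away from $z_j$. In the first case the time at which the body ends converges. In the second, the body does not end for large $D$.

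It follows that $Y_j^D\to Y_j^\infty$. Moreover, if $Y_j^\infty(c_j)>0$, then $\dot Y_j^D(c_j^-)=\dot Y_j^\infty(c_j^-)$ for large $D$. Hence $\liminf_D f_D\ge f_\infty$ almost everywhere.

Fatou's lemma, applied over histories, sizes and coins, proves the claim for the cost incurred in $[0,T]$. Letting $T\to\infty$ completes the proof. ∎

**Theorem 2.** *On every platform, for $C>0$ and $0<\epsilon\le1$, every randomized non-clairvoyant algorithm with speed $s<\sigma(C)/(1+\epsilon)$ has competitive ratio at least $\epsilon C/5$ for total flow time plus energy.*

*Proof.* Choose $\sigma_0<\sigma(C)$ and $\xi\in(0,1)$ with $s(1+\epsilon)<(1-\xi)\sigma_0$. By the definition of $\sigma$, there are $m\ge1$ and $\theta\in\mathcal I(m)$ such that
$$g_\theta(R)\le1/\sigma_0\qquad\text{for all }R\in\mathcal B(Cm).\tag{4}$$

*The instance.* Let $N=\lceil2m/\epsilon\rceil\le3m/\epsilon$. Apply Lemma 2 with $N$ slots to a distribution over typed configurations that produces $\theta$. The timetable has length at most $1+\epsilon/2$ and energy at most $m$.

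Each slot defines a pattern. Whenever it holds a bundle $b$ for time $d$, append a phase of type $\phi_b$ and work $d\,r_{\phi_b}(b)$, omitting phases of zero work. Every pattern has work vector $\theta/N$.

A *batch* consists of one job for each of these $N$ patterns, with sizes uniform on $[1-\xi,1]$. Choose $\eta$ so small that $N$ tails can be run one after another in time $\epsilon/2$ and with energy at most 1. Release $I$ batches, at times $0,1+\epsilon,\dots,(I-1)(1+\epsilon)$, and put $T=I(1+\epsilon)$.

*The offline cost.* In $\mathcal J_D$, process a batch by shrinking the timetable by a factor $D$ and repeating it $D$ times. Drop the bundles that correspond to omitted phases or finished bodies. Then run the tails. Each batch is finished when the next arrives, so for every $D$ and every outcome,
$$G_{\rm OPT}\le I\big((1+\epsilon)N+m+1\big)\le5mT/\epsilon.\tag{5}$$

*The online cost.* We claim that, for large $I$, every $s$-speed schedule of $\mathcal J_\infty$ costs more than $CmT$. Suppose one does not. Its time-averaged distribution of configurations on $[0,T]$ has expected cost at most $Cm$, and so gives a vector $R\in\mathcal B(Cm)$. Superadditivity and (4) yield
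$$\sum_jy_j(T)\le N\,g_\theta(sTR)\le\frac{NsT}{\sigma_0}.$$

Every completed job has progress at least $1-\xi$. So at most $(1-2\lambda)NI$ jobs complete by time $T$, where $\lambda>0$ is defined by
$$1-2\lambda=\frac{s(1+\epsilon)}{(1-\xi)\sigma_0}.$$
At least $(1-\lambda)NI$ jobs have been released by time $(1-\lambda)T$. Hence at least $\lambda NI$ jobs are active throughout $[(1-\lambda)T,T]$, and $F\ge\lambda^2NIT$. This exceeds $CmT$ for large $I$, which proves the claim.

By Lemma 4, the algorithm's expected cost on $\mathcal J_D$ is at least $(1-o(1))CmT$ as $D\to\infty$. Comparing with (5) proves the theorem. ∎

### 3.4 Performance on Heterogeneous Multiprocessors

We now estimate $\sigma$ for the multiprocessors of Section 2. All upper bounds come from one regrouping argument.

**Lemma 5.** *On every multiprocessor, $\sigma(B)\le\lfloor\log_BP\rfloor+1$ for each integer $B\ge2$.*

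*Proof.* Let $\theta=\mathbb E\,o(c)\in\mathcal I(m)$. For each $c$, sort its running processors by decreasing speed and deal them cyclically into $B|c|$ bundles, discarding empty ones. The resulting configuration $c'$ has $\kappa(c')\le B\kappa(c)$. Thus $R=\mathbb E\,r(c')$ lies in $\mathcal B(Bm)$.

Let $S(x)$ be the sum of the $x$ largest speeds in $c$. Then $r_h(c')=S(B|c|h)$. The bundles of $c$ with types in $[B^l,B^{l+1})$ make use of at most $|c|B^{l+1}$ processors, so
$$\sum_{B^l\le h<B^{l+1}}o_h(c)\le S(|c|B^{l+1})=r_{B^l}(c').$$
Since $R_h$ is non-decreasing in $h$, each such range contributes at most 1 to $\sum_h\theta_h/R_h$. There are $\lfloor\log_BP\rfloor+1$ ranges. ∎

**Theorem 3.** *On every multiprocessor and for every integer $L\ge1$, B-LAPS is $(1+\epsilon)L$-speed $O_\epsilon(P^{1/L})$-competitive. In particular, it is $O(P^{4/s})$-competitive at any speed $s\ge2$, and $O(1)$-competitive at speed $O(\ln P)$.*

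*Proof.* Apply Lemma 5 and Theorem 1 with $C=B=\lfloor P^{1/L}\rfloor+1$. For the second statement, take $\epsilon=1$ and $L=\lfloor s/2\rfloor\ge s/4$. ∎

The next theorem shows that both consequences are tight. Its first part uses processor classes of geometrically increasing capacity, as in [7].

**Theorem 4.** *The following hold for randomized non-clairvoyant algorithms, even for total flow time alone.*

*(a) For every $s\ge1$ and $P\ge2$, there is a set of at most $P$ related processors on which every $s$-speed algorithm has ratio $\Omega(P^{1/(9s)}/s)$.*

*(b) Suppose that $P$ identical processors share one speed $v$ and obey the cap $xv^2\le1$, where $x$ is the number of running processors. Then a constant ratio requires speed $\Omega(\ln P)$.*

*Proof.* (a) Let $L=\lfloor8s\rfloor+1\le9s$ and $B=\lfloor(P/2)^{1/L}\rfloor\ge P^{1/L}/4$. If $B=1$, the claim follows from the ratio $1/s$ forced by a single job on one processor. So assume $B\ge2$.

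For $l=1,\dots,L$, class $l$ has $B^l$ processors of speed $(2/B)^l$. There are at most $2B^L\le P$ processors in all. Use class $l$ as one bundle of type $B^l$. This configuration has cost $m=L$ and produces $\theta_{B^l}=2^l$.

In any configuration $c$, the classes up to $l$ contribute less than $2^{l+1}$ to $r_{B^l}(c)$. The other classes contribute at most $|c|B^l(2/B)^{l+1}=2^{l+1}|c|/B$. Hence every $R\in\mathcal B(B)$ has $R_{B^l}\le4\cdot2^l$, and
$$\sigma(B/L)\ge L/4>2s.$$
Theorem 2 with $\epsilon=1$ gives ratio at least $B/(5L)$.

(b) Let $h$ range over the $L=\lfloor\log_2P\rfloor+1$ powers of two up to $P$. With probability $1/L$ each, use one bundle of type $h$ with $h$ processors. This has cost 1 and produces $\theta_h=\sqrt h/L$.

A bundle $b$ of $x$ processors has speed at most $x^{-1/2}$, so
$$\sum_h\frac{r_h(b)}{\sqrt h}\le\sum_h\min\Big\{\sqrt{h/x},\sqrt{x/h}\Big\}<7.$$
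Thus $\sum_hR_h/\sqrt h\le7C$ for $R\in\mathcal B(C)$. By Cauchy–Schwarz, $\sigma(C)\ge L/(7C)$, and Theorem 2 applies. ∎

Finally, consider *heterogeneous speed-scalable processors*. These allow all speeds and have $Q_i(v)=(v/a_i)^\alpha$, with arbitrary coefficients $a_i>0$.

**Theorem 5.** *In the worst case over systems of at most $P$ heterogeneous speed-scalable processors, the optimal non-clairvoyant ratio for total flow time plus energy at speed 1 is $\Theta((\ln P/\ln\ln P)^\alpha)$. This holds with or without randomization.*

*Proof.* *Upper bound.* Take $B=\lceil\sqrt{\ln P}\rceil+1$ and $L=\lfloor\log_BP\rfloor+1$. Regroup as in Lemma 5, and also multiply all speeds by $2L$. The cost grows by a factor at most $C=\max\{B,(2L)^\alpha\}$, and each range of types now contributes at most $1/(2L)$. So $\sigma(C)\le1/2$, and Theorem 1 with $\epsilon=1$ gives ratio $O(C)$ at speed 1.

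*Lower bound.* For an integer $L\ge13$, set
$$C=(L/13)^\alpha,\qquad B=\lceil(2LC)^{1/\beta}\rceil.$$
For $l=1,\dots,L$, class $l$ has $B^l$ processors with coefficient $2^lB^{-l\beta}$. These coefficients decrease with $l$. Since $B=L^{O(1)}$, we can take $L=\Omega(\ln P/\ln\ln P)$ subject to $2B^L\le P$.

By Hölder's inequality, $x$ processors with coefficients at most $a$ and total power $u$ have total speed at most $ax^\beta u^{1/\alpha}$. Equality holds if all have coefficient $a$ and equal power. Use class $l$ as one bundle of type $B^l$ with unit power. This configuration has cost $m=2L$ and produces $\theta_{B^l}=2^l$.

Now let $c$ be any configuration, with power $u_i$ on class $i$ and total power $u$. Separating the classes up to $l$ from the others gives
$$r_{B^l}(c)\le\sum_{i\le l}2^iu_i^{1/\alpha}+2^{l+1}B^{-\beta}|c|^\beta u^{1/\alpha}.$$
Note that $|c|^\beta u^{1/\alpha}\le\kappa(c)$. If $\mathbb E\,\kappa(c)\le2LC$ and $R=\mathbb E\,r(c)$, concavity yields
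$$\sum_l\frac{R_{B^l}}{2^l}\le2L(2C)^{1/\alpha}+2L\cdot B^{-\beta}\cdot2LC\le6LC^{1/\alpha}.$$
By Cauchy–Schwarz, $\sigma(C)\ge L/(6C^{1/\alpha})=13/6>2$. Theorem 2 with $\epsilon=1$ gives ratio at least $C/5$. ∎

## 4 Makespan Plus Energy

This section uses the model of [16], with $P$ identical processors of power $v^\alpha$. We write $H_k$ for the $k$-th harmonic number.

### 4.1 Performance of the Optimal

Following [16], a phase with work $w$ and parallelism $h$ has *unit-power span* $w/h^\beta$. Let $x_j$ be the total span of job $j$, and let $W$ be the total work of all jobs. Dots denote the rates at which these quantities are executed. The two lower bounds below appear, with sharper constants, in [16].

**Lemma 6.** *We have $G'_{\rm OPT}\ge\max\{W/P^\beta,\|x\|_\alpha\}$. If all jobs are released at time 0 and their maximum parallelisms sum to at most $P$, then $G'_{\rm OPT}\le2\|x\|_\alpha$.*

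*Proof.* At total power $u$, Hölder's inequality gives $\dot W\le P^\beta u^{1/\alpha}$. A job receiving power $u_j$ has $\dot x_j\le u_j^{1/\alpha}$, so $\|\dot x\|_\alpha\le u^{1/\alpha}$. Integrate both bounds and use $u^{1/\alpha}\le1+u$.

For the upper bound, give job $j$ constant power $x_j^\alpha/\|x\|_\alpha^\alpha$, divided equally among as many processors as its current parallelism. The total power is 1, and all jobs finish at time $\|x\|_\alpha$. ∎

### 4.2 Non-clairvoyant Algorithm: N-EP

The algorithm N-EP (Non-uniform Equal-Power) combines the speed profile of N-EQUI with the constant total power of WCEP, both from [16].

**Algorithm 2: N-EP**

*Input:* the number $n\ge1$ of active jobs.

1. If $n\ge P$, run any $P$ jobs on one processor each, at speed $P^{-1/\alpha}$.
2. Otherwise, give each job $a=\lfloor P/n\rfloor$ processors, and run its $i$-th processor at speed $(nH_Pi)^{-1/\alpha}$.

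**Theorem 6.** *N-EP is $(2+6H_P)$-competitive for makespan plus energy, for arbitrary release times.*

*Proof.* The power never exceeds 1, so $G'\le2M$. Number the jobs in reverse order of completion. After the last release, which occurs by time $G'_{\rm OPT}$, the active jobs are exactly $1,\dots,n$.

Suppose $n<P$. A job with parallelism $h$ runs at rate at least $\min\{a,h\}^\beta(nH_P)^{-1/\alpha}$. If $h>a$, its work rate satisfies $\dot W_j\ge P^\beta/(2nH_P^{1/\alpha})$, because $a\ge P/(2n)$. If $h\le a$, then $\dot x_j\ge(nH_P)^{-1/\alpha}$. Since $j\le n$, in both cases
$$\frac1n\le H_P^{1/\alpha}\Big(\frac{2\dot W_j}{P^\beta}+j^{-\beta}\dot x_j\Big).$$
Summing over the active jobs gives
$$1\le H_P^{1/\alpha}\Big(\frac{2\dot W}{P^\beta}+\sum_{j\le P}j^{-\beta}\dot x_j\Big).\tag{6}$$
This also holds for $n\ge P$, where $\dot W=P^\beta$.

By Hölder's inequality, $\sum_{j\le P}j^{-\beta}x_j\le H_P^\beta\|x\|_\alpha$. Integrating (6) from the last release and applying Lemma 6, we obtain $M\le(1+2H_P^{1/\alpha}+H_P)G'_{\rm OPT}$. ∎

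### 4.3 Lower Bound for Any Non-clairvoyant Algorithm

Sun et al. [16] showed that hidden parallelism costs a factor $\ln^{1/\alpha}P$, and that hidden sizes cost a factor $\ln^\beta P$. We show that the two losses multiply, even against randomization. For makespan alone on fixed-speed processors, see the lower bound of Robert and Schabanel [14].

We use Hardy's inequality [8], which states that nonnegative numbers $v_i$ satisfy
$$\sum_h\Big(\frac{v_1+\dots+v_h}h\Big)^\alpha\le\beta^{-\alpha}\sum_iv_i^\alpha.$$

**Theorem 7.** *Every randomized non-clairvoyant algorithm has competitive ratio $\Omega(\ln P)$ for makespan plus energy, even if all jobs are released together.*

*Proof.* Let $n=\lfloor\sqrt P\rfloor$, and assume $\ln n\ge4$. We use the instances of Lemma 4 with $n$ jobs released at time 0.

For each $h=1,\dots,n$, the pattern has a phase of parallelism $h$ and span $1/(hH_n)$. Its total span is 1. The sizes are $z_j=V_j^{-1/\alpha}$, with $V_j$ uniform on $[1/n,1]$. Direct integration gives
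$$\ln n\le\mathbb E\,z_j^\alpha\le2\ln n,\qquad \mathbb E\,z_j^{2\alpha}=n,\qquad p(y):=\Pr[z_j>y]\le y^{-\alpha}.$$

*The offline cost.* In $\mathcal J_D$, the body of job $j$ has span at most $z_j+1/D\le2z_j$. Choose $\eta$ so small that all tails can be run at additional cost at most 1. Lemma 6 and Jensen's inequality give
$$\mathbb E\,G'_{\rm OPT}\le4\,\mathbb E\|z\|_\alpha+1\le9(nH_n)^{1/\alpha}.\tag{7}$$

*The online cost.* Consider $\mathcal J_\infty$, and a job that receives power $u_j$ and rate vector $\rho$ while in its body. Its progress rate is the harmonic mean of the numbers $\rho_h/h^\beta$, with weights $1/(hH_n)$. This is at most their power mean with exponent $\alpha$, so
$$\dot y_j^{\,\alpha}\le\frac1{H_n}\sum_{h\le n}\Big(\frac{\rho_h}h\Big)^\alpha\le\frac{u_j}{\beta^\alpha H_n}.$$
The last step is Hardy's inequality for a single bundle, and it extends to time-sharing by convexity. Hence
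$$G'\ge\int u_t^{1/\alpha}dt\ge\beta H_n^{1/\alpha}\int\|\dot y\|_\alpha\,dt.\tag{8}$$

Let $Z(t)$ be the sum of $1/p(y_j(t))$ over the jobs still in their bodies. Given the past, including the times at which bodies ended, the remaining sizes are independent and are conditioned only on $z_j>y_j(t)$. A body therefore survives from progress $y$ to progress $y'$ with probability $p(y')/p(y)$. So $Z$ is a nonnegative supermartingale with $Z(0)=n$.

By the maximal inequality, $Z$ stays below $4n$ with probability at least $3/4$. By Chebyshev's inequality, $\sum_jz_j^\alpha\ge\frac12n\ln n$ with probability at least $1-4/\ln^2n\ge3/4$.

Suppose both events occur, which has probability at least $1/2$. Since $y^\alpha\le1/p(y)$, Hölder's inequality gives
$$\frac d{dt}\sum_jy_j^\alpha\le\alpha Z^\beta\|\dot y\|_\alpha\le\alpha(4n)^\beta\|\dot y\|_\alpha.$$
To finish all jobs, the algorithm must raise $\sum_jy_j^\alpha$ from 0 to at least $\frac12n\ln n$. By (8),
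$$G'\ge\frac\beta{8\alpha}(nH_n)^{1/\alpha}\ln n.$$
Lemma 4 and (7) now give a competitive ratio of at least $\beta\ln n/(144\alpha)$. ∎

## 5 Discussions and Conclusion

We have shown that non-clairvoyant scheduling for flow time plus energy is governed, on every platform, by the static function $\sigma$. Up to a factor $1+\epsilon$ in speed and a factor depending only on $\epsilon$ in the ratio, B-LAPS is always optimal, randomization does not help, and periodic arrivals are the hardest. We have also determined the non-clairvoyant ratio for makespan plus energy in the model of [16].

The characterization has limits. It does not determine the ratio exactly at a speed threshold, and we have not optimized its dependence on $\epsilon$. The allocations of Lemma 1 depend only on the platform, but we make no claim about the time needed to compute them in general. Like [3, 5, 16], we also ignore the cost of preemption and migration.

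Two questions seem natural. The first is whether a similar characterization exists for algorithms that see the current phase of each job. In particular, we do not know whether instantaneous parallelism overcomes the polynomial bound of Theorem 4(a). The second is whether weighted flow time or makespan admits a characterization on every platform.
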